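\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cdbc}[1]{{D}^b_c(#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\FM}{\operatorname{FM}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Tw}{{\mathsf T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
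\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Relative Fourier-Mukai transforms for K3 fibrations]{Relative Fourier-Mukai transforms for K3 fibrations with arbitrary singular fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to T$ be a relatively Calabi-Yau fibration in K3 surfaces between smooth varieties. The base may have any dimension, and the special fibres may be non-reduced or of dimension greater than two. If the generic fibre has Picard number at least three, we prove that the relative Fourier-Mukai transforms act on its Mukai lattice through an arithmetic group. If the Picard number is at least thirteen and the Galois action on divisor classes is trivial, every symplectic or anti-symplectic autoequivalence of the generic fibre that preserves Bridgeland's component extends over the whole base. This rests on a new generation theorem for autoequivalences of K3 surfaces. We also show that a $T$-linear autoequivalence of a non-flat fibration need not have a kernel on the ordinary fibre product.
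\end{abstract}

\maketitle

\section*{Introduction}

Which autoequivalences of the generic fibre of a fibration $p\colon X\to T$ extend across the singular fibres? This is the main existence problem for the group $\FM_T(\cdbc{X})$ of relative Fourier-Mukai transforms.

L\'opez Mart\'{\i}n, S\'anchez G\'omez and Tejero Prieto \cite{LST13} computed this group for Weierstra\ss\ fibrations, for Fano and anti-Fano fibrations, and for a large class of abelian schemes. In each case the autoequivalences of all the fibres were known beforehand. For K3 fibrations nothing of the kind is available, since the degenerate fibres cannot be classified. Bridgeland and Maciocia \cite{BrM02} constructed transforms for K3 fibrations on threefolds from relative moduli spaces $Y\to T$. Their argument needs the bound $\dim Y\times_TY\leq\dim X+1$, which cannot be guaranteed over a base of higher dimension.

We treat K3 fibrations with no condition on the dimension of the base or on the special fibres. By a \emph{K3 fibration} we mean a projective surjective morphism $p\colon X\to T$ of smooth varieties whose geometric generic fibre $S$ is a K3 surface, and such that $\omega_X$ is the pull-back of a line bundle on $T$. Flatness is not required, so kernels are taken on the derived fibre product.

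Write $X_\eta$ for the generic fibre and $N(S)$ for the algebraic Mukai lattice of $S$. Our first result is the counterpart of the surjection onto $\operatorname{SL}_2(\bbZ)$ found in \cite{LST13} for Weierstra\ss\ fibrations.

\begin{thm*}[Theorem \ref{t:arith}]
If $\Pic(X_\eta)$ has rank at least three, then the image of $\FM_T(\cdbc{X})$ in the orthogonal group of $N(S)^{\Gal}$ has finite index.
\end{thm*}

An isometry is far from determining an autoequivalence, and our main result lifts the autoequivalences themselves. Let $\Aut^\dag\cdbc{S}$ be the group of autoequivalences that preserve Bridgeland's distinguished component of the space of stability conditions. Bridgeland conjectured that this is the whole autoequivalence group \cite{Bri08}. Let $\Aut^\dag_\pm\cdbc{S}$ be the finite index subgroup acting by $\pm1$ on $H^{2,0}(S)$. The two groups coincide when the Picard number is odd.

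\begin{thm*}[Theorem \ref{t:main}]
Assume that $\Pic(X_\eta)=\Pic(S)$ and that this group has rank at least $13$. Then every element of $\Aut^\dag_\pm\cdbc{S}$ extends to a relative Fourier-Mukai transform of $X\to T$.
\end{thm*}

For smaller Picard numbers we extend a subgroup of finite index in $\Aut^\dag\cdbc{S}$, for instance whenever the rank is at least three and $S$ has an elliptic fibration with a section.

A birational automorphism of $X$ over $T$ is crepant, so one expects, following Bondal and Orlov \cite{BO02}, that it is induced by a derived equivalence. The theorem confirms this without any analysis of its exceptional locus.

\begin{cor*}[Corollary \ref{c:bir}]
Under the same assumptions, let $g$ be a birational automorphism of $X$ over $T$ acting by $\pm1$ on $H^{2,0}(S)$. There is a relative Fourier-Mukai transform that coincides with $g_\ast$ over a dense open subset of $T$.
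\end{cor*}

The strategy is to avoid moduli spaces altogether. Three kinds of autoequivalences of the generic fibre always extend: shifts, twists by line bundles, and the spherical twist $\Tw_{\cO}$ of Seidel and Thomas \cite{ST01}. The last one extends because of Koll\'ar's theorems on higher direct images. The work lies in showing that these are enough.

\begin{thm*}[Theorem \ref{t:gen}]
If $S$ is a complex projective K3 surface of Picard number at least $13$, then $\Aut^\dag_\pm\cdbc{S}$ is generated by the shift, the twists by line bundles and the single spherical twist $\Tw_{\cO_S}$.
\end{thm*}

On cohomology this is a classical statement going back to Eichler and Kneser, see \cite{GHS09}. To prove it for functors we must write the twist along every slope stable spherical bundle as a word in the generators. We do so by realizing the Euclidean algorithm as a sequence of wall-crossings. Reducing a spherical object by twists along its stable factors is an idea used by several authors, see \cite{BM14, BB17, BDL23}. The new point is a choice of path that forces a wall to be met, and forces all the factors at that wall to have smaller rank.

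It is asked in \cite{LST13} whether every $T$-linear autoequivalence has a kernel on $X\times_TX$. Without flatness the answer is no, which is why we use the derived fibre product.

\begin{thm*}[Theorem \ref{t:linear}]
For every $n\geq3$ there is a K3 fibration $X\to\bbP^n$ with a $\bbP^n$-linear autoequivalence that has no kernel on the ordinary fibre product $X\times_{\bbP^n}X$.
\end{thm*}

These results stop short of a full description of $\FM_T(\cdbc{X})$. We do not determine the transforms that are trivial on the generic fibre. We also leave the extension problem open for general Picard lattices of small rank (see Remark \ref{r:limit}).

Section 1 constructs the relative twist. Section 2 proves the generation theorem for a single K3 surface and then applies it to fibrations. Section 3 contains the example of a $T$-linear autoequivalence.

\subsubsection*{Conventions}
Varieties are irreducible and quasi-projective over $\bbC$. All functors are derived, and $\cdbc{X}$ is the bounded derived category of coherent sheaves. We fix an isomorphism of fields between $\bbC$ and an algebraic closure of $K=\bbC(T)$, so that $S$ becomes a complex K3 surface. The absolute Galois group of $K$ is denoted by $\Gal$. A \emph{root} of a lattice is a vector of square $-2$.

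\section{Relative Fourier-Mukai transforms}

Let $p\colon X\to T$ be a projective morphism of smooth varieties and let $Z=X\times^{\mathbf L}_TX$. By \cite{BZFN10}, quasi-coherent complexes on $Z$ are the kernels of the continuous endofunctors of the quasi-coherent derived category of $X$ that are linear over $T$ in the enhanced sense. Convolution of kernels corresponds to composition.

We define $\FM_T(\cdbc{X})$ as the group of isomorphism classes of kernels on $Z$ that are invertible under convolution. The associated functors preserve compact objects, so they are autoequivalences of $\cdbc{X}$. If $p$ is flat, then $Z$ is the ordinary fibre product used in \cite{LST13}. All the kernels constructed below have bounded coherent cohomology.

For a K3 fibration, base change to the geometric generic point gives a group morphism
$$\res\colon\FM_T(\cdbc{X})\to\Aut\cdbc{S}\,.$$

\begin{exe}
Let $V$ be a smooth projective threefold with $-K_V$ big and base point free, for instance a projective crepant resolution of a Gorenstein toric Fano threefold. The universal anticanonical divisor $X\subset V\times|-K_V|$ is a projective bundle over $V$, and $X\to|-K_V|$ is a K3 fibration. Every anticanonical divisor of $V$ occurs as a fibre. K3 fibrations that contract a divisor to a point appear in Section 3.
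\end{exe}

We shall use the following criterion \cite{AL17, Add16, Mea21}. Let $F$ be an enhanced functor with left adjoint $F^L$ and right adjoint $F^R$, and put $C=\cone(\mathrm{id}\to F^RF)$. If $C$ is an equivalence and $F^R\simeq CF^L$, then $\cone(FF^R\to\mathrm{id})$ is an equivalence, with inverse $\cone(\mathrm{id}\to FF^L)[-1]$.

\begin{prop}\label{p:twist}
Let $p\colon X\to T$ be a K3 fibration. The functor
$$\Tw_p=\cone(p^\ast p_\ast\to\mathrm{id})\,,$$
with kernel $\cone(\cO_Z\to\cO_\Delta)$, is a relative Fourier-Mukai transform, and $\res(\Tw_p)=\Tw_{\cO_S}$.
\end{prop}

\begin{proof}
Write $\omega_X\otimes p^\ast\omega_T^{-1}\simeq p^\ast L$. By \cite[Theorem 2.1 and Proposition 7.6]{Kol86}, applied to a smooth compactification of $p$, the sheaves $R^ip_\ast\omega_X$ are torsion free and $R^2p_\ast\omega_X\simeq\omega_T$. For $i\neq0,2$ these sheaves vanish at the generic point, so they are zero. Since $\omega_X$ is a pull-back and $R^0p_\ast\cO_X=\cO_T$, we get an exact triangle
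$$\cO_T\to p_\ast\cO_X\to L^{-1}[-2]\,.$$

Take $F=p^\ast$. Then $F^R=p_\ast$, and the projection formula gives $C\simeq(-)\otimes L^{-1}[-2]$, which is an equivalence. By Grothendieck duality $F^L\simeq p_\ast(-)\otimes L[2]$, so that $F^R\simeq CF^L$. Hence $\Tw_p$ is an equivalence. Its kernel restricts to $\cone(\cO_{S\times S}\to\cO_\Delta)$, the kernel of $\Tw_{\cO_S}$.
\end{proof}

As $X$ is smooth, every line bundle on $X_\eta$ extends to $X$. This gives the following.

\begin{cor}\label{c:words}
For any K3 fibration, the image of $\res$ contains the shift, the twist $\Tw_{\cO_S}$ and the twists by all elements of $\Pic(X_\eta)$.\qed
\end{cor}

\section{Relative Fourier-Mukai transforms for K3 fibrations}

\subsection{Stability conditions on K3 surfaces}

Let $S$ be a complex projective K3 surface of Picard number $\rho$. Its algebraic Mukai lattice is $N=N(S)=\bbZ\oplus\NS(S)\oplus\bbZ$, with pairing
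$$\langle(r,l,s),(r',l',s')\rangle=l\cdot l'-rs'-r's\,.$$
Mukai vectors satisfy $\chi(E,F)=-\langle v(E),v(F)\rangle$.

Consider the vectors of $N\otimes\bbC$ whose real and imaginary parts span a positive definite plane. Let $P^+$ be the component containing $\exp(i\omega)$ for ample $\omega$, and let $P_0^+\subset P^+$ consist of the vectors orthogonal to no root. For $B,\omega\in\NS(S)_\bbR$ put $Z_{B,\omega}=\langle\exp(B+i\omega),-\rangle$. We need the following facts.

\begin{enumerate}
\item[(S1)] The central charge defines a covering map $\pi\colon\Stab^\dag(S)\to P_0^+$ \cite[Theorem 1.1]{Bri08}. For a fixed object with primitive Mukai vector, stability is an open condition and semistability is a closed one. The semistable objects of a given phase form an abelian category of finite length.

\item[(S2)] Let $U\subset\Stab^\dag(S)$ be the open set where all skyscraper sheaves are stable of the same phase. Up to the action of $\widetilde{\operatorname{GL}}{}_2^+(\bbR)$, its points are the stability conditions $\sigma_{B,\omega}$. Here $\omega$ is ample, the central charge is $Z_{B,\omega}$, and the heart is the tilt of the category of coherent sheaves at the slope $B\cdot\omega$. These exist, and depend continuously on $(B,\omega)$, whenever $\omega$ is ample and $\omega^2>2$ \cite[Sections 6, 10 and 11]{Bri08}. The $\sigma_{B,\omega}$-stable objects of phase one are the skyscraper sheaves and the objects $A[1]$, with $A$ a $\mu_\omega$-stable vector bundle of slope $B\cdot\omega$ (see \cite[Proposition 2.2]{Huy08}).

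\item[(S3)] The boundary of $U$ lies in a locally finite union of real hypersurfaces. By \cite[Theorem 12.1]{Bri08}, a general point $\sigma$ of it has one of three types.
\begin{itemize}
\item Type $(A^+)$: a spherical vector bundle $A$ is a stable factor of every $\cO_x$.
\item Type $(A^-)$: the same holds for $A[2]$. In this case $\Tw_A^2(\sigma)$ is of type $(A^+)$.
\item Type $(C_k)$: there is a smooth rational curve $C$ such that $\cO_x$ is stable for $x\notin C$, and has stable factors $\cO_C(k+1)$ and $\cO_C(k)[1]$ for $x\in C$. In this case $\Tw_{\cO_C(k)}(\sigma)$ is a general boundary point of type $(C_{k-1})$.
\end{itemize}

\item[(S4)] Let $\cG$ be the group generated by the functors $\Tw_A^2$ and $\Tw_{\cO_C(k)}$ that occur in (S3). Then $\cG\cdot\overline U=\Stab^\dag(S)$ \cite[proof of Proposition 13.2]{Bri08}.

\item[(S5)] The stable factors of a semistable spherical object are spherical. This is a form of Mukai's lemma, see \cite[Section 2]{HMS08} or \cite[Section 2]{BB17}.
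\end{enumerate}

For a root $\delta=(r,l,s)$ with $r\neq0$, a direct computation gives
\begin{equation}\label{e:Z}
Z_{B,\omega}(\delta)=\frac1{2r}\bigl(r^2\omega^2-2-(l-rB)^2\bigr)+i\,(l-rB)\cdot\omega\,.
\end{equation}
The Hodge index theorem then yields
\begin{equation}\label{e:sign}
\omega^2>2\ \text{ and }\ Z_{B,\omega}(\delta)\in\bbR\quad\Longrightarrow\quad r\,Z_{B,\omega}(\delta)>0\,.
\end{equation}

We shall work at large volume, but over the whole positive cone $\NS(S)_\bbR^+$ and not just over the ample cone. Let
$$V=\{\exp(B+i\omega)\ ;\ \omega\in\NS(S)_\bbR^+,\ \omega^2>2\}\cap P_0^+\,.$$
By \eqref{e:sign}, intersecting with $P_0^+$ removes only the loci
\begin{equation}\label{e:holes}
m\cdot\omega=0,\quad m\cdot B\in\bbZ\qquad(m\text{ a root of }\NS(S))\,.
\end{equation}
The hypersurfaces $m\cdot\omega=0$ are locally finite, and we call them \emph{Weyl walls}. Let $\widetilde V$ be the connected component of $\pi^{-1}(V)$ containing the $\sigma_{B,\omega}$ with $\omega$ ample and $\omega^2>2$. Let $\cC$ be the group generated by all the twists $\Tw_{\cO_C(k)}$. It acts on $N$ through reflections in roots of rank zero, so it preserves ranks and preserves $V$.

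\begin{lem}\label{l:chambers}
On each connected component of the complement of the Weyl walls in $\widetilde V$, the stability conditions have the form $\Phi(\sigma_{B,\omega})$, with $\omega$ ample, $\omega^2>2$, and $\Phi\in\cC$ fixed.
\end{lem}

\begin{proof}
If one point of a component has this form, then all do, by (S2) and uniqueness of path lifting. Any point off the walls can be reached from the ample component by a path that crosses finitely many walls, each at a general point. So it suffices to cross one wall out of the ample component.

The crossing point $\sigma$ is a general point of $\partial U$. It is not of type $(A^\pm)$, since $Z(A)$ would then be real and negative, against \eqref{e:sign}. So it is of type $(C_k)$, and $\Tw_{\cO_C(k)}(\sigma)$ is again a general point of $\partial U$, on the wall $C\cdot\omega=0$. The twist reverses the sign of $C\cdot\omega$. It therefore maps the far side of the wall near $\sigma$ to the ample side, which lies in $U$. It also fixes $\cO_x$ for $x\notin C$, so skyscraper sheaves still have phase one.
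\end{proof}

\subsection{Derived equivalences for K3 surfaces}

Let $\cW\subset\Aut\cdbc{S}$ be the subgroup generated by the shift, the twists by line bundles and $\Tw_{\cO_S}$. These generators preserve $\Stab^\dag(S)$ \cite{Har12}, so $\cW\subset\Aut^\dag_\pm\cdbc{S}$.

Let $\cS$ be the set of spherical objects $E$ such that $\Tw_E\in\cW$. The formula $\Phi\Tw_E\Phi^{-1}\simeq\Tw_{\Phi(E)}$ shows that $\cS$ is stable under $\cW$.

\begin{lem}\label{l:base}
The set $\cS$ contains all line bundles and all sheaves $\cO_C(k)$, where $C$ is a smooth rational curve. In particular $\cC\subset\cW$.
\end{lem}

\begin{proof}
Line bundles lie in the $\cW$-orbit of $\cO_S$. Since $H^\bullet(\cO_S(C))=\bbC$ is concentrated in degree zero, $\cO_C\simeq\Tw_{\cO_S(-C)}(\cO_S)$ belongs to $\cS$. The other values of $k$ follow from the relation $\Tw_{\cO_C(k-1)}\Tw_{\cO_C(k)}\simeq(-)\otimes\cO_S(C)$ of \cite[Lemma 4.15]{IU05}.
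\end{proof}

\begin{lem}\label{l:factors}
Let $\sigma\in\Stab^\dag(S)$ and let $E$ be a $\sigma$-semistable spherical object. If all its stable factors belong to $\cS$, then so does $E$.
\end{lem}

\begin{proof}
We use induction on the length of $E$, and may assume that $E$ is not stable. As $\chi(E,E)=2$, some stable factor $F$ satisfies
$$0<\chi(F,E)=\dim\Hom(F,E)-b+\dim\Hom(E,F)\,,$$
where $b=\dim\Hom(F,E[1])$. The two $\Hom$ spaces cannot both be non-zero, because a composition $E\twoheadrightarrow F\hookrightarrow E$ would be a non-scalar endomorphism. Let $a>b$ be the dimension of the non-zero one.

If $\Hom(F,E)\neq0$, then evaluation $F^{\oplus a}\to E$ is injective, and the triangle defining the twist gives an exact sequence
$$0\to E/F^{\oplus a}\to\Tw_F(E)\to F^{\oplus b}\to0\,.$$
If $\Hom(E,F)\neq0$, we get dually
$$0\to F^{\oplus b}\to\Tw_F^{-1}(E)\to\ker(E\to F^{\oplus a})\to0\,.$$
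In both cases the middle term is spherical and semistable, its stable factors are among those of $E$, and its length is smaller by $a-b$. It belongs to $\cS$ by induction. Since $\Tw_F\in\cW$, so does $E$.
\end{proof}

\begin{lem}\label{l:normal}
Let $\sigma\in\widetilde V$ and let $E$ be a $\sigma$-stable spherical object with real central charge.
\begin{enumerate}
\item If $\rk E=0$, then $E\in\cS$.
\item If $\rk E\neq0$, then the $\cW$-orbit of $E$ contains a vector bundle of rank $|\rk E|$ that is slope stable for some real ample class.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v(E)=(r,l,s)$. Since stability is open, we may move $\sigma$ slightly inside the hypersurface $(l-rB)\cdot\omega=0$.

If $r\neq0$, then $\omega$ varies freely on this hypersurface, so we may assume that $\sigma$ is on no Weyl wall. By Lemmas \ref{l:chambers} and \ref{l:base}, after applying an element of $\cW$ we have $\sigma=\sigma_{B,\omega}$ with $\omega$ ample. A shift of $E$ is then stable of phase one, and (S2) gives (2).

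If $r=0$, then $l$ is a root and the hypersurface is a Weyl wall. Take $\sigma$ general on it. After applying an element of $\cC$, it is a general point of $\partial U$, of type $(C_k)$ by \eqref{e:sign}, and $l=\pm C$. Shift $E$ to phase one. One of the stable objects $F=\cO_C(k+1)$ or $F=\cO_C(k)[1]$ of phase one has $\chi(F,E)=2$. There is then a non-zero morphism between $E$ and $F$ in one of the two directions, so $E\simeq F\in\cS$.
\end{proof}

We now isolate the arithmetic property that drives the induction on the rank.

\begin{defin}
The surface $S$ is \emph{Euclidean} if for every root $(r,l,s)\in N$ with $r\geq2$ there is a class $\xi\in l+r\NS(S)$ such that $-2r^2\leq\xi^2<0$.
\end{defin}

Given such a root $\delta$ and such a class $\xi$, let $M$ be the line bundle with $l-rc_1(M)=\xi$. Twisting by $M^{-1}$ turns $\delta$ into $(r,\xi,(\xi^2+2)/2r)$. Since $\xi^2$ is even, we get
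\begin{equation}\label{e:chi}
-\langle v(M),\delta\rangle=r+\frac{\xi^2+2}{2r}\in(0,r]\,.
\end{equation}

\begin{lem}\label{l:euclid}
The surface $S$ is Euclidean in each of the following cases.
\begin{enumerate}
\item $S$ has an elliptic fibration with a section.
\item $\rho\geq4$, the discriminant of $\NS(S)$ is odd, and $S$ contains a smooth rational curve.
\item $\rho\geq13$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The fibre and the section span a hyperbolic plane, with a basis $e,f$ such that $e^2=f^2=0$ and $e\cdot f=1$. Write $l=xe+yf+z$ with $z$ orthogonal to $e$ and $f$. Modulo $r$ we may assume that $1\leq x\leq r$. The numbers $(l+jrf)^2=l^2+2jrx$, for $j\in\bbZ$, form an arithmetic progression of positive step at most $2r^2$. So one of them lies in $[-2r^2,0)$.

(2) We find $\xi$ with $\xi^2=-2$. Representations of a non-zero integer by an indefinite lattice of rank at least four satisfy strong approximation \cite[Chapter 9, Theorem 1.5]{Cas78}. It is therefore enough to solve the problem over $\bbZ_q$ for each prime $q$.

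If $q\nmid r$, take the class of the rational curve. Suppose that $q\mid r$. We claim that $l\cdot x_0=1$ for some $x_0\in\NS(S)\otimes\bbZ_q$. For odd $q$ this holds because $l^2=2rs-2$ is a unit. For $q=2$ it holds because the lattice is unimodular at $2$ and $l^2\equiv2\pmod4$. The equation $(l+rtx_0)^2=-2$ now reads $s+t+rt^2x_0^2/2=0$, and it has a solution $t\in\bbZ_q$ by Hensel's lemma.

(3) The discriminant group of $\NS(S)$ is generated by at most $22-\rho\leq\rho-4$ elements. By \cite[Corollary 1.13.5]{Nik80}, the lattice $\NS(S)$ splits off a hyperbolic plane, and the proof of (1) applies.
\end{proof}

The following is the key result of the paper.

\begin{prop}\label{p:key}
Assume that $S$ is Euclidean. Let $\sigma\in\widetilde V$ and let $E$ be a $\sigma$-semistable spherical object with real central charge. Then $E\in\cS$.
\end{prop}

\begin{proof}
By (S5) and \eqref{e:sign}, the non-zero ranks of the stable factors of such an object all have the same sign. Hence
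\begin{equation}\label{e:ranks}
|\rk F|\leq|\rk E|\quad\text{for every stable factor $F$ of $E$.}
\end{equation}

We use induction on $r=|\rk E|$. For $r\leq1$ the statement follows from Lemmas \ref{l:base}, \ref{l:factors} and \ref{l:normal}. For $r\geq2$, the same lemmas reduce us to proving that $A\in\cS$, where $A$ is a spherical vector bundle of rank $r$ that is slope stable for an ample class $\omega_0$. Rescale $\omega_0$ so that $\omega_0^2>2$. Write $v(A)=(r,l,s)$, and choose $\xi$ and $M$ as in \eqref{e:chi}.

\smallskip
\emph{Step 1: the path.} Consider the connected manifold
$$\mathfrak B=\{(\omega,b)\in\NS(S)^+_\bbR\times\NS(S)_\bbR\ ;\ \omega^2>2,\ b\cdot\omega=0,\ -b^2<\tfrac12\}\,,$$
and put $B=(l+b)/r$. The number $Z_{B,\omega}(A)$ is real and positive on all of $\mathfrak B$.

The loci \eqref{e:holes} cut out a locally finite family of closed submanifolds of codimension two in $\mathfrak B$. Indeed, if $m\cdot\omega=0$, then $m\cdot b$ is a non-zero linear function of $b\in\omega^\perp$. So the complement of these loci is path connected, and it contains $(\omega_0,0)$. As $\xi^2<0$, there is a class $\omega_1$ in the positive cone with $\omega_1^2>2$ and $\xi\cdot\omega_1=0$. For general $b_1$, the complement also contains $(\omega_1,b_1)$.

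Join these two points by a path in the complement. Lift it to a path $\sigma_t\in\widetilde V$, for $0\leq t\leq1$, starting at $\sigma_{l/r,\omega_0}$. By (S2), the bundle $A$ is $\sigma_0$-stable of phase zero.

\smallskip
\emph{Step 2: $A$ does not remain stable.} Suppose that $A$ is $\sigma_t$-stable for all $t$. Its phase is then always zero. At the end point $c_1(M)-B=-(\xi+b_1)/r$ is orthogonal to $\omega_1$, so $Z(M)$ is real and positive.

We claim that there is a $\sigma_1$-semistable spherical object $G$ of phase zero with $v(G)=v(M)$. The class $\omega$ varies freely on the hypersurface $\im Z(M)=0$. Hence $\sigma_1$ is a limit of points $\tau_j$ of this hypersurface that lie in a single component of the complement of the Weyl walls. By Lemma \ref{l:chambers}, we have $\tau_j=\Phi(\sigma_{B_j,\omega_j})$ with $\Phi\in\cC$ independent of $j$. The root $\Phi^{-1}v(M)$ has rank one, so it is the Mukai vector of a line bundle $M'$. By (S2), $M'$ is $\sigma_{B_j,\omega_j}$-stable of phase zero. Semistability is closed, so $G=\Phi(M')$ proves the claim.

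By \eqref{e:chi} we have $\chi(G,A)>0$. Thus $\Hom(G,A)\neq0$ or $\Hom(A,G)\neq0$. In both cases the stable object $A$ is a stable factor of $G$. This contradicts \eqref{e:ranks}, because $\rk G=1<r$.

\smallskip
\emph{Step 3: the rank drops.} Let $t$ be the first time at which $A$ is not stable, and let $(\omega,b)$ be the corresponding point of $\mathfrak B$. Then $A$ is strictly $\sigma_t$-semistable. Each of its stable factors $F$ satisfies $0<Z(F)<Z(A)$ and $0\leq\rk F\leq r$.

Suppose that a factor has Mukai vector $(r,l',s')$. The vectors $l'-rB$ and $l-rB=-b$ both lie in the negative definite space $\omega^\perp$. By \eqref{e:Z}, the inequality $Z(F)<Z(A)$ gives
$$-(l'-rB)^2<-b^2<\tfrac12\,.$$
The triangle inequality yields $-(l'-l)^2<2$. As $\NS(S)$ is even, this forces $l'=l$. Then $s'=s$ and $Z(F)=Z(A)$, a contradiction.

So all the stable factors of $A$ have rank less than $r$. They belong to $\cS$ by induction, and $A\in\cS$ by Lemma \ref{l:factors}.
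\end{proof}

Let $\Aut_0^\dag\cdbc{S}\subset\Aut^\dag\cdbc{S}$ be the subgroup acting trivially on $H^\ast(S,\bbZ)$.

\begin{prop}\label{p:torelli}
If $S$ is Euclidean, then $\cW$ contains $\Aut_0^\dag\cdbc{S}$, and the image of $\cW$ in $\operatorname O(H^\ast(S,\bbZ))$ contains the reflection in every root of $N$.
\end{prop}

\begin{proof}
We first show that $\cG\subset\cW$. By Lemma \ref{l:base} and (S3), it suffices to prove that $A\in\cS$ whenever $A$ defines a general boundary point $\sigma$ of type $(A^+)$.

Normalize $\sigma$ so that its central charge is $Z_{B,\omega}$ and the $\cO_x$ have phase one. Near $\sigma$ the boundary is the hypersurface $\im Z(A)=0$. On it $\omega$ varies freely and stays nef, so $\omega$ is ample. For $\sigma_{B',\omega'}\in U$ close to $\sigma$, the sheaf $A$ is stable of phase close to one, and hence lies in the heart. All its torsion free quotients therefore have $\omega'$-slope greater than $B'\cdot\omega'$. In the limit, $A$ is $\mu_\omega$-semistable of slope $B\cdot\omega$. Thus, for $t\gg0$, the object $A[1]$ is $\sigma_{B,t\omega}$-semistable of phase one. Proposition \ref{p:key} gives $A\in\cS$.

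Now let $\Phi\in\Aut_0^\dag\cdbc{S}$. By (S4), the set $\cG\cdot U$ is dense. So there are $\Psi\in\cG$ and $\sigma\in U$ such that $\Theta=\Psi\Phi$ maps $\sigma$ into $U$. Each $\Theta(\cO_x)$ is $\Theta(\sigma)$-stable with Mukai vector $(0,0,1)$, so it is an even shift of a skyscraper sheaf by (S2). By \cite[Corollaries 5.23 and 6.14]{Huy06},
$$\Theta\simeq f_\ast(-\otimes L)[2j]$$
for an automorphism $f$, a line bundle $L$ and an integer $j$. The group $\cG$ acts on $H^2(S,\bbZ)=(0,0,1)^\perp/(0,0,1)$ through the Weyl group, and $f$ preserves the ample cone. So $f$ acts trivially on $H^2(S,\bbZ)$, and therefore $f=\mathrm{id}$ \cite[Chapter 15]{Huy16}. Hence $\Theta\in\cW$ and $\Phi\in\cW$.

Finally, let $\delta$ be a root, of rank $r\geq0$ after a change of sign. If $r\geq2$, then by \eqref{e:chi} the reflection in $v(M)$ takes $\delta$ to a root with rank in $[0,r-1]$. A root of rank one is the Mukai vector of a line bundle. A root of rank zero is conjugate under $\cC$ to some $\pm v(\cO_C(k))$. The last assertion now follows from Lemma \ref{l:base}.
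\end{proof}

It remains to control the action on cohomology.

\begin{lem}\label{l:arith}
Let $\Lambda$ be an even lattice of signature $(1,n-1)$ with $n\geq3$, and let $\Lambda'\subset\Lambda$ have finite index. The isometries $\exp(l)$, for $l\in\Lambda'$, together with the reflection in $(1,0,1)$, generate a subgroup $\Gamma$ of finite index in $\operatorname O(\bbZ\oplus\Lambda\oplus\bbZ)$.
\end{lem}

\begin{proof}
The group $\operatorname{SO}(2,n)$ has simple Lie algebra and real rank two. The $\exp(l)$ form a lattice in the unipotent radical of the stabilizer of the isotropic line through $(0,0,1)$. The reflection exchanges this line with the one through $(1,0,0)$. So $\Gamma$ also contains a lattice in the opposite unipotent radical, and $\Gamma\cap\operatorname{SO}(2,n)$ is Zariski dense.

In a simple real algebraic group of real rank at least two, a discrete Zariski dense subgroup that contains a lattice of a non-trivial horospherical subgroup is itself a lattice. This is the theorem of Benoist and Miquel \cite{BM20}, which extends work of Raghunathan, Venkataramana and Oh. Thus $\Gamma$ has finite covolume, and so it has finite index in the discrete group $\operatorname O(\bbZ\oplus\Lambda\oplus\bbZ)$.
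\end{proof}

\begin{thm}\label{t:gen}
Let $S$ be a complex projective K3 surface of Picard number $\rho$.
\begin{enumerate}
\item If $S$ is Euclidean and $\rho\geq3$, then $\cW$ contains $\Aut_0^\dag\cdbc{S}$ and has finite index in $\Aut^\dag\cdbc{S}$.
\item If $\rho\geq13$, then $\cW=\Aut^\dag_\pm\cdbc{S}$. If moreover $\rho$ is odd, then $\cW=\Aut^\dag\cdbc{S}$.
\end{enumerate}
\end{thm}

\begin{proof}
The Hodge isometries of the transcendental lattice form a finite group that acts faithfully on $H^{2,0}(S)$, and this group is $\{\pm1\}$ when $\rho$ is odd \cite[Chapter 3]{Huy16}. In particular, the morphism
$$\Aut^\dag\cdbc{S}/\Aut_0^\dag\cdbc{S}\to\operatorname O(N)$$
has finite kernel. So (1) follows from Proposition \ref{p:torelli} and Lemma \ref{l:arith}.

For (2), let $\widetilde{\operatorname O}{}^+(N)$ be the group of isometries that preserve $P^+$ and act trivially on $N^\vee/N$. We use Kneser's theorem in the form of \cite[Theorem 1.1 and Corollary 1.2]{GHS09}. Suppose that an even lattice has real Witt index at least two and contains a root, and that its bilinear form has rank at least $6$ modulo $2$ and at least $5$ modulo $3$. Then its group $\widetilde{\operatorname O}{}^+$ is generated by reflections in roots. This applies to $N$, whose rank modulo any prime is at least $(\rho+2)-(22-\rho)\geq6$.

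Let $\Phi\in\Aut^\dag_\pm\cdbc{S}$. After a shift, $\Phi$ acts trivially on the transcendental lattice, so its action on $N$ lies in $\widetilde{\operatorname O}{}^+(N)$. Its action on $H^\ast(S,\bbZ)$ is therefore a product of reflections in roots of $N$. The surface $S$ is Euclidean by Lemma \ref{l:euclid}, and Proposition \ref{p:torelli} gives $\Phi\in\cW$.
\end{proof}

\subsection{Relative Fourier-Mukai transforms and K3 fibrations}

Let $p\colon X\to T$ be a K3 fibration with geometric generic fibre $S$. The autoequivalences in the image of $\res$ are defined over $K$, so they preserve the lattice
$$N(S)^{\Gal}=\bbZ\oplus\NS(S)^{\Gal}\oplus\bbZ\,.$$

\begin{thm}\label{t:arith}
If $\Pic(X_\eta)$ has rank at least three, then the image of
$$\FM_T(\cdbc{X})\to\operatorname O\bigl(N(S)^{\Gal}\bigr)$$
has finite index.
\end{thm}

\begin{proof}
The group $\Pic(X_\eta)$ contains an ample class and has finite index in $\NS(S)^{\Gal}$. Apply Corollary \ref{c:words} and Lemma \ref{l:arith}.
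\end{proof}

Let $\FM^v_T(\cdbc{X})$ be the kernel of $\res$, and let $\FM^\dag_T(\cdbc{X})$ be the inverse image of $\Aut^\dag_\pm\cdbc{S}$.

\begin{thm}\label{t:main}
Let $X\to T$ be a K3 fibration such that $\Pic(X_\eta)=\Pic(S)$, and let $\rho$ be the rank of this group.
\begin{enumerate}
\item If $\rho\geq13$, there is an exact sequence
$$1\to\FM^v_T(\cdbc{X})\to\FM^\dag_T(\cdbc{X})\xrightarrow{\ \res\ }\Aut^\dag_\pm\cdbc{S}\to1\,.$$
If moreover $\rho$ is odd, then every element of $\Aut^\dag\cdbc{S}$ extends.
\item If $\rho\geq3$ and $S$ is Euclidean, for instance in the cases of Lemma \ref{l:euclid}, then the image of $\res$ contains $\Aut_0^\dag\cdbc{S}$ and a subgroup of finite index in $\Aut^\dag\cdbc{S}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{c:words}, the image of $\res$ contains $\cW$. Now apply Theorem \ref{t:gen}.
\end{proof}

\begin{rem}\label{r:galois}
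If $S$ has Picard number at least $13$, the equality $\Pic(X_\eta)=\Pic(S)$ follows from the triviality of the Galois action on divisor classes, provided that each invariant class is represented by a divisor defined over $K$. This is the meaning of the hypothesis in the abstract. The proviso is automatic when $p$ has a rational section.
\end{rem}

Birational automorphisms of $X$ over $T$ are the same as automorphisms of $X_\eta$, because $S$ is a minimal surface of Kodaira dimension zero.

\begin{cor}\label{c:bir}
In case \textup{(1)} of Theorem \ref{t:main}, let $g$ be a birational automorphism of $X$ over $T$ acting by $\pm1$ on $H^{2,0}(S)$. There is a relative Fourier-Mukai transform whose kernel, over a dense open subset of $T$, is the structure sheaf of the graph of $g$. In case \textup{(2)}, the same holds for all $g$ in a subgroup of finite index.
\end{cor}

\begin{proof}
The functor $g_\ast$ on $\cdbc{S}$ preserves $U$, so it lies in $\Aut^\dag\cdbc{S}$. For the elements $g$ in the statement, Theorem \ref{t:main} provides an invertible kernel $\mathcal K$ whose base change to $S\times S$ is $\cO_{\Gamma_g}$.

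By flat base change, $\mathcal K_\eta$ is a sheaf and $\Hom(\cO_{\Gamma_g},\mathcal K_\eta)$ has dimension one over $K$. A generator becomes an isomorphism over the algebraic closure, so it is an isomorphism. It extends over a dense open subset of $T$.
\end{proof}

\begin{rem}\label{r:limit}
The method needs some hypothesis on the Picard lattice. If $\Pic(S)=\bbZ H$ with $H^2=2d$, then $\cW$ acts on the upper half plane through the group generated by $z\mapsto z+1$ and $z\mapsto-1/(dz)$. For $d>4$ this group has infinite covolume. We do not know whether the remaining autoequivalences extend in that case.
\end{rem}

\section{Relative Fourier-Mukai transforms and $T$-linear autoequivalences}

Following \cite{LST13}, an autoequivalence $F$ of $\cdbc{X}$ is called $T$-linear if $F(E\otimes p^\ast G)\simeq F(E)\otimes p^\ast G$ for all $E\in\cdbc{X}$ and $G\in\cdbc{T}$. The twist $\Tw_p$ is $T$-linear by the projection formula.

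Fix $n\geq3$. Let $Y\subset\bbP^3\times\bbP^{n-1}$ be a smooth hypersurface of bidegree $(4,n-1)$, with projection $q\colon Y\to\bbP^{n-1}$. The general fibre of $q$ is a quartic K3 surface, and $\omega_{Y/\bbP^{n-1}}\simeq q^\ast\cO(n-1)$.

Let $T'$ be the blow-up of $T=\bbP^n$ at a point, with hyperplane class $H$ and exceptional divisor $D$. It is a $\bbP^1$-bundle over $\bbP^{n-1}$, and $\cO_{\bbP^{n-1}}(1)$ pulls back to $H-D$. The variety
$$X=Y\times_{\bbP^{n-1}}T'$$
is a $\bbP^1$-bundle over $Y$, so it is smooth and projective. Its canonical class is the pull-back of
$$(n-1)(H-D)+\bigl(-(n+1)H+(n-1)D\bigr)=-2H\,.$$
Hence $p\colon X\to T$ is a K3 fibration. It contracts the divisor over $D$, a copy of $Y$, to a point.

\begin{thm}\label{t:linear}
For this K3 fibration, the $T$-linear autoequivalence $\Tw_p$ is not isomorphic to an integral functor with kernel in the derived category of the ordinary fibre product $X\times_TX$.
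\end{thm}

\begin{proof}
Suppose it is. The kernel on $X\times X$ of an equivalence is unique \cite{Or97}. So $\cone(\cO_Z\to\cO_\Delta)$ is the direct image of a complex on $X\times_TX$.

Choose two distinct points in one smooth fibre of $q$, and regard them as points of the contracted divisor. Let $R$ be the local ring of $X\times X$ at this pair, which lies off the diagonal. In suitable local coordinates, $T'\to T$ is given by $(u,t_2,\dots,t_n)\mapsto(u,ut_2,\dots,ut_n)$. Denote the coordinates on the second factor by primes and put $w_i=t_i-t_i'$. Then $u-u',u,w_2,\dots,w_n$ are part of a regular system of parameters of $R$. The stalk of $\cO_Z$ is the Koszul complex $Q$ on the sequence
$$u-u',\ uw_2,\ \dots,\ uw_n\,.$$
The ideal $I$ generated by this sequence defines $X\times_TX$.

By assumption, $Q$ is isomorphic in $D(R)$ to a complex of $R/I$-modules. So the canonical morphism $R\to Q$ factors through $R/I$. Composing with $Q\to H^0(Q)=R/I$ shows that $R/I$ is a direct summand of $Q$.

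The ideals $(uw_2,\dots,uw_n)$ and $(w_2,\dots,w_n)$ are isomorphic as modules, and $u-u'$ is a non-zero-divisor modulo the first. Hence the minimal free resolution of $R/I$ has total rank $2^n$. This is also the total rank of the minimal complex $Q$. The complementary summand therefore vanishes, so $Q\simeq R/I$ and the sequence above is regular. This is impossible, because $I\subset(u,u')$ has height at most $2<n$.
\end{proof}

\end{document}
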